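\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title{On irrationals with Lagrange value $3$ and circle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\in\NN\cup\{\infty\}$. Cao, Erazo and Moreira proved that uncountably many irrationals $x$ of Lagrange value $3$ admit exactly $n$ rationals $\frac pq$ with $\left|x-\frac pq\right|<\frac1{3q^2}$, even if the continued fraction of $x$ is required to be the right half of a sequence of Markov value $3$. We give a short, self-contained proof that uses neither renormalization nor Markov's theorem.

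More precisely, when $x$ is obtained by doubling the letters in the coding of an irrational rotation, we give an exact formula for the number of such rationals. It shows that every $n$ occurs for every irrational angle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Lagrange values and bi-infinite sequences}

The \emph{Lagrange value} $k(x)$ of an irrational $x$ is the supremum of the $c>0$ for which $\left|x-\frac pq\right|<\frac1{cq^2}$ holds for infinitely many rationals $\frac pq$. Markov \cite{Markoff1879,Markoff1880} showed that the values below $3$ form a sequence increasing to $3$. When $k(x)=3$, the definition leaves open how many rationals satisfy
\begin{equation}\label{ineq}
\left|x-\frac pq\right|<\frac1{3q^2},
\end{equation}
and this number is our subject.

Write $\NN=\{0,1,\dots\}$ and $\NN^*=\{1,2,\dots\}$. Given $\underline x=(x_i)_{i\in\ZZ}\in(\NN^*)^\ZZ$, let $\pi(\underline x)=(x_i)_{i\ge1}$ and $x=[0;\pi(\underline x)]=[0;x_1,x_2,\dots]$. Put
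\begin{align*}
\lambda_i(\underline x)&=x_i+[0;x_{i+1},x_{i+2},\dots]+[0;x_{i-1},x_{i-2},\dots] &&(i\in\ZZ),\\
\lambda_i(x)&=x_i+[0;x_{i+1},x_{i+2},\dots]+[0;x_{i-1},\dots,x_1] &&(i\ge1),
\end{align*}
where the last term of $\lambda_1(x)$ is $0$. The \emph{Markov value} of $\underline x$ is $m(\underline x)=\sup_{i\in\ZZ}\lambda_i(\underline x)$.

We need two textbook facts on continued fractions (see \cite{CF,Khinchin}).
\begin{enumerate}
\item[(F1)] The convergents of $x$ satisfy $|x-p_{i-1}/q_{i-1}|=1/(\lambda_i(x)q_{i-1}^2)$ for $i\ge1$, and every rational with $\left|x-\frac pq\right|<\frac1{2q^2}$ is a convergent.
\item[(F2)] Two continued fractions, finite or infinite, that both begin $[0;a_1,\dots,a_r,\dots]$ differ by at most $2^{1-r}$.
\end{enumerate}
By (F1), the number of rational solutions of \eqref{ineq} is the number of $i\ge1$ with $\lambda_i(x)>3$. By (F1) and (F2),
\begin{equation}\label{kleqm}
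k(x)=\limsup_{i\to+\infty}\lambda_i(x)=\limsup_{i\to+\infty}\lambda_i(\underline x)\le m(\underline x).
\end{equation}

\subsection{Statement of the main result}

For $n\in\NN\cup\{\infty\}$, let $X_3(n)$ consist of the irrationals $x$ with $k(x)=3$ for which \eqref{ineq} has exactly $n$ rational solutions, and let
\[
Y_3(n)=X_3(n)\cap\{[0;\pi(\underline x)]\mid m(\underline x)=3\}.
\]
We give a new proof of the main theorem of \cite{CEM}.

\begin{Thm}[{Cao, Erazo and Moreira \cite[Theorem 1.6]{CEM}}]\label{mainthm}
All the sets $Y_3(n)$, $n\in\NN\cup\{\infty\}$, are uncountable. Hence so are all the sets $X_3(n)$.
\end{Thm}

Our examples come from a single formula. For an irrational $\theta\in(1,2)$ and $\rho\in\RR$, define
\begin{equation}\label{defs}
s_j=\lfloor\rho+j\theta\rfloor-\lfloor\rho+(j-1)\theta\rfloor\in\{1,2\}\qquad(j\in\ZZ).
\end{equation}
Let $\underline x_{\theta,\rho}$ be the sequence with $x_{2j-1}=x_{2j}=s_j$, and let
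\[
x_{\theta,\rho}=[0;\pi(\underline x_{\theta,\rho})]=[0;s_1,s_1,s_2,s_2,\dots].
\]
Writing $\{y\}$ for the fractional part of $y$ and $\|y\|$ for its distance to $\ZZ$, set
\[
\psi_\theta(r)=\min_{1\le h\le r}\|h\theta\|,\qquad
N_\theta(\rho)=\#\bigl\{j\ge1\bigm|\{\rho+j\theta\}<\psi_\theta(j)\bigr\}.
\]
The function $\psi_\theta$ is positive and non-increasing. We prove the following sharper statement.

\begin{Thm}\label{formula}
Let $\theta\in(1,2)$ be irrational. Then $x_{\theta,\rho}\in Y_3(N_\theta(\rho))$ for every $\rho\in\RR$, and $N_\theta$ takes every value in $\NN\cup\{\infty\}$.
\end{Thm}

\begin{Rmk}
The proof in \cite{CEM} rests on Markov's theorem and on Bombieri's renormalization \cite{Bom}. It builds limits of substituted words, establishes palindromic identities for them, and counts solutions by induction on the renormalization step. None of this is needed here. Besides (F1) and (F2), we use only Baire's theorem and the density of the forward and backward orbits of an irrational rotation.

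We do keep two ideas from \cite{CEM}: solutions of \eqref{ineq} are created by discarding the left half of a sequence of Markov value $3$, and one can pass from $Y_3(0)$ to $Y_3(n)$ by restoring part of that half. What we add is the count $N_\theta(\rho)$, together with an intermediate value argument that makes it unnecessary to identify the part to be restored.
\end{Rmk}

\begin{Rmk}
The words \eqref{defs} are the mechanical, or Sturmian, words of Morse and Hedlund \cite{MH}. That their doublings have Markov value $3$ is known; see Reutenauer \cite{Reutenauer}, and \cite{Gyoda} for a recent account of mechanical words in Markov's theory. The comparison behind Lemma \ref{lemcut} goes back to Markov; see \cite[Lemmas 7, 8 and 10]{Bom}. We reprove what we use of these results.

Close to the case $n=0$, Gurwood \cite{Gurwood} and Florek \cite{Florek} described the irrationals with $\inf q^2\left|x-\frac pq\right|>\frac13$, and Springborn \cite[Section 2.2]{Springborn} obtained numbers of Lagrange value $3$ as limits of worst approximable rationals.
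\end{Rmk}

Section \ref{sec2} contains two lemmas, one on continued fractions and one on the floor function. Both theorems are proved in Section \ref{sec3}, and Section \ref{sec4} raises two questions about $N_\theta$.

\section{Preliminaries}\label{sec2}

All words are over $\{1,2\}$, finite words may be empty, and $w^T$ denotes $w$ read backwards.

\subsection{Cuts of Doubled Words}

For a finite or infinite word $w=w_1w_2\dots$, put $\val w=[w_1;w_1,w_2,w_2,\dots]$, with $\val w=\infty$ if $w$ is empty. For a letter $c$ we have $\val{cw}=[c;c,\val w]$, and the map $z\mapsto[c;c,z]$ is strictly increasing on $[1,\infty]$ with values in $(c,c+1]$. Hence
\begin{equation}\label{order}
\val{u1v}<\val{u2w}<\val u
\end{equation}
for every finite word $u$ and all words $v,w$.

Let $s=(s_j)$ be any word indexed by $\ZZ$ or by $\NN^*$, and put $x_{2j-1}=x_{2j}=s_j$. We write $\lambda_i$ for $\lambda_i(\underline x)$ in the first case and for $\lambda_i(x)$ in the second.

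\begin{Def}
A \emph{cut} of $s$ is an index $j$ with $s_j\ne s_{j+1}$. Placing a bar after $s_j$, we have
\[
s=A^T2\,|\,1B\qquad\text{or}\qquad s=B^T1\,|\,2A.
\]
Thus $A$ and $B$ are read away from the bar, $A$ beyond the letter $2$ and $B$ beyond the letter $1$. The \emph{position} of the cut is the $i\in\{2j,2j+1\}$ with $x_i=2$, and the cut is \emph{bad} if $\lambda_i>3$.
\end{Def}

Distinct cuts have distinct positions.

\begin{Lemma}\label{lemcut}
If $i$ is not the position of a cut, then $\lambda_i<3$. At the position of a cut,
\begin{equation}\label{value}
\lambda_i=3+[0;2,\val A]-[0;2,\val B].
\end{equation}
The cut is bad if and only if
\begin{enumerate}
\item[(a)] $A$ begins with $u2$ and $B$ begins with $u1$, for some finite word $u$; or
\item[(b)] $A$ is finite and is a proper prefix of $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $x_i=1$, then $\lambda_i<1+1+1$. If $x_i=2$ and no neighbour of $x_i$ equals $1$, then $\lambda_i<2+\frac12+\frac12$. Any other $i$ is the position of a cut, and for both shapes of cut
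\[
\lambda_i=2+[0;2,\val A]+[0;1,1,\val B].
\]
This gives \eqref{value}, because for $z\in[1,\infty]$
\[
[0;1,1,z]=\frac{1+1/z}{2+1/z}=1-[0;2,z].
\]
Since $[0;2,z]$ is strictly increasing in $z$, the cut is bad exactly when $\val A>\val B$. By \eqref{order}, this means (a) or (b).
\end{proof}

\subsection{Symmetries of Mechanical Words}

\begin{Lemma}\label{lemrot}
Let $(s_j)_{j\in\ZZ}$ be given by \eqref{defs}.
\begin{enumerate}
\item[(1)] No cut of $(s_j)_{j\in\ZZ}$, and hence no cut of $(s_j)_{j\ge1}$, satisfies {\rm(a)}.
\item[(2)] For $j\in\ZZ$ and $r\ge1$, we have $\{\rho+j\theta\}<\psi_\theta(r)$ if and only if
\[
s_{j-r+1}\dots s_j\,|\,s_{j+1}\dots s_{j+r}=u^T2\,|\,1u
\]
for some word $u$ of length $r-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $j$ and put $t=\{\rho+j\theta\}$. For $h\ge1$ we compare the $h$ letters on each side of the bar. Both sums telescope:
\[
D_h:=(s_{j-h+1}+\dots+s_j)-(s_{j+1}+\dots+s_{j+h})=-\lfloor t-h\theta\rfloor-\lfloor t+h\theta\rfloor.
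\]
The right side is even and $1$-periodic as a function of $h\theta$, so we may replace $h\theta$ by $\|h\theta\|\in(0,\frac12)$. Therefore
\[
D_h=\begin{cases}
1&\text{if } t<\|h\theta\|,\\
-1&\text{if } t\ge1-\|h\theta\|,\\
0&\text{otherwise.}
\end{cases}
\]

If $j$ were a cut satisfying (a), we would read $2u2$ on one side of the bar and $1u1$ on the other. Then $|D_h|=2$ for $h$ the length of $2u2$, which is impossible. This proves (1).

Next, $t<\psi_\theta(r)$ holds if and only if $D_1=\dots=D_r=1$. Taking successive differences, this says that $s_j-s_{j+1}=1$ and $s_{j-h+1}=s_{j+h}$ for $2\le h\le r$, which is (2).
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{formula}}\label{sec3}

Fix an irrational $\theta\in(1,2)$, and write $\psi=\psi_\theta$ and $N=N_\theta$. We first read off the Markov value, the Lagrange value and the number of solutions from the two lemmas. We then show that, along the backward orbit of $0$, the count starts at $0$, is unbounded, and never rises by more than $1$.

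\subsection{Counting the solutions}

\begin{Prop}\label{propcount}
For every $\rho\in\RR$ we have $x_{\theta,\rho}\in Y_3(N(\rho))$.
\end{Prop}

\begin{proof}
Write $\underline x=\underline x_{\theta,\rho}$ and $x=x_{\theta,\rho}$.

Consider first the word $(s_j)_{j\in\ZZ}$. At each cut, (a) fails by Lemma \ref{lemrot}(1), and (b) fails because $A$ is infinite. So $m(\underline x)\le3$ by Lemma \ref{lemcut}. Given $r\ge1$, by density there are infinitely many $j\ge1$ with $\{\rho+j\theta\}<\psi(r)$. By Lemma \ref{lemrot}(2), each of them is a cut, with position $2j$, at which $A$ and $B$ share their first $r-1$ letters. Then $\lambda_{2j}(\underline x)\ge3-2^{1-r}$ by \eqref{value} and (F2). As $r$ is arbitrary, \eqref{kleqm} yields
\[
k(x)=m(\underline x)=3.
\]

Now consider the word $(s_j)_{j\ge1}$. By (F1) and Lemma \ref{lemcut}, it has as many bad cuts as \eqref{ineq} has rational solutions. Again (a) never holds, so the bad cuts are those satisfying (b). Condition (b) says that $A$ lies on the left of the bar and is a prefix of the infinite word $B$. Hence $j\ge1$ is a bad cut if and only if
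\[
s_1\dots s_j\,|\,s_{j+1}\dots s_{2j}=u^T2\,|\,1u
\]
for some word $u$. By Lemma \ref{lemrot}(2) with $r=j$, this is equivalent to $\{\rho+j\theta\}<\psi(j)$. So \eqref{ineq} has exactly $N(\rho)$ rational solutions.
\end{proof}

\subsection{Every number of solutions occurs}

\begin{Prop}\label{proponto}
The function $N$ takes every value in $\NN\cup\{\infty\}$.
\end{Prop}

\begin{proof}
\emph{The value $0$.} For all $j\ge1$ we have $\{j\theta\}\ge\|j\theta\|\ge\psi(j)$. So $N(0)=0$.

\emph{The value $\infty$.} The index $j$ is counted by $N(\rho)$ whenever $\rho$ lies in the open set
\[
U_j=\bigl(-j\theta,\,-j\theta+\psi(j)\bigr)+\ZZ.
\]
For each $J$ the union $\bigcup_{j\ge J}U_j$ is dense in $\RR$, since the points $-j\theta$ with $j\ge J$ are dense modulo $1$. By Baire's theorem some $\rho_*$ lies in all these unions, hence in infinitely many $U_j$. So $N(\rho_*)=\infty$.

\emph{The values $n\in\NN^*$.} If $j\ge2$ is counted by $N(\rho-\theta)$, then
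$\{\rho+(j-1)\theta\}<\psi(j)\le\psi(j-1)$, so $j-1$ is counted by $N(\rho)$. Thus
\begin{equation}\label{step}
N(\rho-\theta)\le N(\rho)+1\qquad\text{for all }\rho\in\RR.
\end{equation}
Choose $n$ indices $j$ with $\rho_*\in U_j$. The intersection of these $U_j$ is open, nonempty and invariant under integer translations, so it contains $-h\theta$ for some $h\in\NN$. Hence there is a least $h\in\NN$ with $N(-h\theta)\ge n$. Since $N(0)=0$, we have $h\ge1$, and \eqref{step} gives
\[
n\le N(-h\theta)\le N(-(h-1)\theta)+1\le n.\qedhere
\]
\end{proof}

Propositions \ref{propcount} and \ref{proponto} together are Theorem \ref{formula}.

\subsection{Uncountably many elements}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $n\in\NN\cup\{\infty\}$. For each irrational $\theta\in(1,2)$, Theorem \ref{formula} provides $\rho$ with $x_{\theta,\rho}\in Y_3(n)$. The number $x_{\theta,\rho}$ determines $s_1,s_2,\dots$, and these determine
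\[
\theta=\lim_{j\to\infty}\frac{s_1+\dots+s_j}{j}.
\]
Different $\theta$ therefore give different elements, and $Y_3(n)$ has the cardinality of the continuum.
\end{proof}

\begin{Rmk}
As an illustration, take $\theta=\frac{1+\sqrt5}2$ and $\rho=-4\theta$, so that
\[
x_{\theta,\rho}=[0;2,2,1,1,2,2,2,2,1,1,2,2,1,1,2,2,\dots].
\]
No $j>4$ is counted by $N(\rho)$, because $\{(j-4)\theta\}\ge\psi(j)$. Among $j\le4$, exactly $j=1$ and $j=4$ are counted. So \eqref{ineq} has two solutions, the convergents $p_1/q_1=1/2$ and $p_7/q_7=75/179$.
\end{Rmk}

\section{Related Questions}\label{sec4}

We obtained uncountably many examples by varying $\theta$, and one may instead keep $\theta$ fixed. The proof of Proposition \ref{proponto} shows that $N_\theta^{-1}(\infty)$ contains a dense $G_\delta$ set, so $N_\theta^{-1}(n)$ is meagre for finite $n$. What is its cardinality, in terms of $\theta$ and $n$?

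The same proof does not locate the least $h$ with $N_\theta(-h\theta)=n$. How is this integer expressed through the continued fraction of $\theta$?

\end{document}
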